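\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rr}{\operatorname{r}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hh}{\mathrm{h}^{1,2}}
\newcommand{\chit}{\chi_{\mathrm{top}}}

\renewcommand\labelenumi{\rm (\roman{enumi})}
\renewcommand\theenumi{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
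\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{claim}[subsection]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\title{Double Veronese cones and even sets of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Prokhorov's sharp bounds for the number of nodes of a double
Veronese cone. It combines $2$-descent with the Riemann--Roch theorem on the branch surface,
and needs no minimal model program, no classification of class groups, and no computer.
The bound $21$ in the $\QQ$-factorial case is attained by a threefold with icosahedral
symmetry.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a Fano threefold with terminal Gorenstein singularities. It is called a
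\emph{double Veronese cone} if $-K_X=2A_X$ for a Cartier divisor $A_X$ with $A_X^3=1$.
In this case $X$ is a double cover of $\PP(1^3,2)$ whose branch divisor is a sextic surface~$R$.

Prokhorov \cite[Theorem~5.3]{Pro26} proved that a nodal double Veronese cone has at most
$28$ nodes, at most $21$ if it is $\QQ$-factorial, and at least $12$ if it is not, and that the
last two bounds are sharp. The bound $28$ goes back to \cite{Pro13}. His proof uses the
classification of the class groups of del Pezzo threefolds, the description of the three types
of extremal contractions of a $\QQ$-factorialization, and an explicit model of the quadric
bundles that occur \cite{Pro13,KP23}. The nodes of his $21$-nodal example are counted with
Macaulay2, and its $\QQ$-factoriality is again deduced from the classification.

We reprove this theorem in full (Theorem~\ref{thm:main}) without any of these tools.
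The results of \cite{Pro26} on automorphisms and rationality are not discussed here.

\subsubsection*{The lower bound}
If $X$ is not $\QQ$-factorial, then $2$-descent on its elliptic fibration produces a non-empty
even set of nodes on $R$ (Proposition~\ref{prop:descent}). By Riemann--Roch such a set has at
least $12$ elements (Proposition~\ref{prop:even}). Even sets were studied by Beauville
\cite{Bea80} and Catanese \cite{Cat81}, and bounding their size by Riemann--Roch is a familiar
method for surfaces in $\PP^3$; see \cite{End98}. The closest precedent for our argument is
due to Endra\ss\ \cite[Lemma~1.2]{End99}, who related even sets to the class group of a double
cover of $\PP^3$ by topological means.

\subsubsection*{The upper bounds}
Here we keep the Euler characteristic count used in \cite{Pro26} (cf.\ \cite{Cle83}).
The inequality $\rk\Cl(X)\le 8$, taken there from the classification, is obtained from a single
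surface passing through a node (Corollary~\ref{cor:rank}).

\subsubsection*{Sharpness}
We build a $21$-nodal threefold from two members of Winger's pencil of icosahedral plane
sextics (Example~\ref{ex:21}). The same two propositions on even sets show that it is
$\QQ$-factorial.

Section~\ref{sec:prelim} fixes notation and computes the invariants of $R$.
Even sets are treated in Section~\ref{sec:even} and the class group in Section~\ref{sec:class}.
Section~\ref{sec:main} contains the theorem and the two examples.

\section{Preliminaries}
\label{sec:prelim}

The results hold over any algebraically closed field of characteristic $0$. The invariants
involved do not change under extensions of such fields, and the examples can be defined over
$\bar\QQ$. So we work over $\CC$. A variety is \emph{nodal} if all its singular points are
ordinary double points.

Apart from textbook material, we use two standard facts. First, the double Veronese cones are
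exactly the hypersurfaces $X\subset\PP(1^3,2,3)$ with terminal singularities given by
\begin{equation}
\label{eq:X}
z^2=f(x_1,x_2,x_3,y):=y^3+\phi_2y^2+\phi_4y+\phi_6,
\end{equation}
where $\phi_d$ is a form of degree $d$ in $x_1,x_2,x_3$, and $A_X$ is the class of $\OOO_X(1)$
\cite{Shi89}. Second, $\Pic(X)=\ZZ A_X$ by the Lefschetz theorem for weighted hypersurfaces
\cite[Theorem~3.7]{Mor75}.

\subsection*{Notation}
\begin{itemize}
\item $X$ is a nodal double Veronese cone \eqref{eq:X}, and $N:=|\Sing(X)|$;
\item $\rr(X)$ is the rank of the Weil divisor class group $\Cl(X)$;
\item $\tilde X\to X$ is the blowup of all the nodes;
\item $R:=\{f=0\}\subset Y:=\PP(1^3,2)$ is the branch surface.
\end{itemize}

Thus $X$ is $\QQ$-factorial if and only if $\rr(X)=1$. Since $X$ is a Fano variety and nodes are
rational singularities, $H^i(\tilde X,\OOO_{\tilde X})=0$ for $i>0$. Hence
$\Pic(\tilde X)=H^2(\tilde X,\ZZ)$, and its quotient $\Cl(X)$ is finitely generated.

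The surface $R$ misses the vertex of $Y$. It has exactly $N$ singular points, the images of
the nodes of $X$, and they are nodes. Conversely, if $R$ is nodal, then so is the
hypersurface~\eqref{eq:X}. The projection $p\colon R\to\PP^2$ is finite of degree $3$, and the
basis $1,y,y^2$ gives
\begin{equation}
\label{eq:push}
p_*\OOO_R=\OOO_{\PP^2}\oplus\OOO_{\PP^2}(-2)\oplus\OOO_{\PP^2}(-4).
\end{equation}
In particular, $R$ is connected. Being normal, it is irreducible.

Let $\tilde R\to R$ be the minimal resolution, let $C_P\subset \tilde R$ be the $(-2)$-curve over a node $P$,
and let $H$ be the pull-back to $\tilde R$ of a line in $\PP^2$. Adjunction and \eqref{eq:push} give
\begin{equation}
\label{eq:inv}
K_{\tilde R}\sim H,\qquad H^2=3,\qquad \chi(\OOO_{\tilde R})=4.
\end{equation}
Also by \eqref{eq:push}, for $n<6$ the space $H^0(\tilde R,nH)$ is the space of polynomials
in $x_1,x_2,x_3,y$ that are homogeneous of weighted degree $n$.

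\section{Even sets of nodes}
\label{sec:even}

\begin{definition}
For $W\subset\Sing(R)$ put $C_W:=\sum_{P\in W}C_P$. The set $W$ is \emph{even} if
$C_W\sim 2L$ for some divisor $L$ on $\tilde R$.
\end{definition}

The even sets form a vector space over $\bF_2$, with symmetric difference as addition.

\begin{proposition}
\label{prop:even}
Suppose that $C_W\sim 2L$ and $L\not\sim 0$. Then $|W|$ is divisible by $4$ and $|W|\ge 12$.
In particular, this holds for every non-empty even set.
\end{proposition}

\begin{proof}
We have $L\cdot H=0$ and $L^2=-|W|/2$. If $D\in|L|$, then $D\cdot H=0$, so $D$ is supported on the
curves $C_P$. These curves are numerically independent, so $2D=C_W$. This forces $D=0$, contrary
to $L\not\sim0$. Thus $h^0(L)=0$. By \eqref{eq:inv}, Riemann--Roch and Serre duality,
\begin{equation*}
4-|W|/4=\chi(L)\le h^0(H-L).
\end{equation*}
Hence $4$ divides $|W|$, and it suffices to show that $h^0(H-L)\le 1$.

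Suppose that $D_1,D_2\in|H-L|$ are distinct. The divisors $D_i+D_j+C_W\in|2H|$ are cut out by
polynomials $q_{ij}$ of weighted degree $2$. The polynomials $q_{11}q_{22}$ and $q_{12}^2$ have the
same divisor on $\tilde R$ and degree $4<6$, so they are proportional. If $q_{11}$ is square-free,
then it divides $q_{12}$, and so $D_1=D_2$. Therefore $q_{11}=\ell^2$ for a linear form $\ell$, and
\begin{equation*}
2D_1+C_W=2\dv(\ell).
\end{equation*}
Comparing the parities of the coefficients gives $W=\varnothing$. Then $D_1\sim H$ and $L\sim 0$,
a contradiction.
\end{proof}

\section{The class group}
\label{sec:class}

In the chart $x_3=1$ write $u:=x_1$, $v:=x_2$ and $F(y):=f(u,v,1,y)$, and put $\KK:=\CC(u,v)$.
Since $R$ is irreducible and reduced, the cubic $F$ is irreducible over $\KK$. We have
$\CC(R)=\KK(\theta)$, where $\theta:=y|_R$ is a root of $F$. The generic fiber of the projection
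$X\dashrightarrow\PP^2$ is the elliptic curve
\begin{equation*}
E\colon\ z^2=F(y)
\end{equation*}
over $\KK$. The next lemma is the simplest case of a well-known relation between divisors and
sections of an elliptic fibration (cf.\ \cite{HK11}).

\begin{lemma}
\label{lemma:MW}
There is an isomorphism $\Cl(X)/\ZZ A_X\simeq E(\KK)$.
\end{lemma}

\begin{proof}
Over any field, $z^2$ minus a monic cubic in $y$ is an irreducible polynomial. Hence the divisor
$\{x_3=0\}$ is prime, and $\Cl(X)/\ZZ A_X$ is the class group of the ring
$B:=\CC[u,v,y,z]/(z^2-F)$. For the same reason every irreducible polynomial in $u,v$ is a prime
element of $B$. Inverting prime elements does not change the class group, so
\begin{equation*}
\Cl(B)=\Cl\big(\KK[y,z]/(z^2-F)\big)=\Pic(E\setminus\{\infty\})=E(\KK).\qedhere
\end{equation*}
\end{proof}

The rank of $E(\KK)$ can be bounded by restricting to a line in $\PP^2$, as in \cite{CL14}.
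We gain one by letting the line pass through the image of a node.

\begin{corollary}
\label{cor:rank}
If $X$ is singular, then $\rr(X)\le 8$.
\end{corollary}

\begin{proof}
We may assume that a node $P$ lies on the curve $Z:=\{x_1=x_2=0\}\subset X$. This curve is a
Weierstrass cubic, so $P$ is its only singular point. Let $\Bbbk$ be an algebraic closure of
$\CC(t)$, and let $S:=\{x_2=tx_1\}\subset X_\Bbbk$ be the geometric generic member of the pencil
with base locus~$Z$. The surface $S$ is smooth outside $Z$ by Bertini's theorem. It is smooth along
$Z\setminus\{P\}$ because $Z$ is a Cartier divisor on it. At $P$ it is singular, and the
quadratic part of its equation has rank at least $2$, being the restriction of a non-degenerate form
in four variables to a hyperplane. So $P\in S$ is of type $\mathrm{A}_n$.

Thus $S$ is a singular Du Val del Pezzo surface of degree $1$. Its minimal resolution is a rational
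surface with $K^2=1$, so it has Picard rank $9$. Hence $\rk\Cl(S)\le 8$. The proof of
Lemma~\ref{lemma:MW}, with $\Bbbk[u]$ in place of $\CC[u,v]$, gives
$\Cl(S)/\ZZ K_S\simeq E(\Bbbk(u))$, where $\KK\subset\Bbbk(u)$ via $v=tu$. Therefore
\begin{equation*}
\rr(X)-1=\rk E(\KK)\le\rk E(\Bbbk(u))\le 7.\qedhere
\end{equation*}
\end{proof}

\begin{proposition}
\label{prop:descent}
If $X$ is not $\QQ$-factorial, then $R$ has a non-empty even set of nodes.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:MW} the group $E(\KK)$ is finitely generated and infinite. So there is a point
$M=(y_0,z_0)\in E(\KK)\setminus 2E(\KK)$. As in the classical $2$-descent \cite[\S15]{Cas91}, put
\begin{equation*}
g:=y_0-\theta\in\CC(R)^*.
\end{equation*}

\emph{Step 1: $g$ is not a square.}
Suppose that $g=\alpha^2$. Since $\theta$ has degree $3$ over $\KK$, we have
$\alpha\notin\KK+\KK\theta$. So $1,\theta,\alpha$ is a basis of $\KK(\theta)$, and
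$(\theta-e)\alpha=a\theta+b$ for some $a,b,e\in\KK$. Then
\begin{equation*}
F(y)=(ay+b)^2+(y-y_0)(y-e)^2,
\end{equation*}
because both sides are monic cubics vanishing at $\theta$. Thus the line $z=ay+b$ meets $E$ at $\pm M$
and twice at the $\KK$-point $(e,ae+b)$. Hence $M\in 2E(\KK)$, a contradiction.

\emph{Step 2: $g$ has even order along every irreducible curve $\Gamma\subset R$.}
Passing to another chart $x_i=1$ multiplies $g$ by a square, so we may assume that $\Gamma$ meets the
chart $x_3=1$. If $\ord_\Gamma y_0<0$, then $2\ord_\Gamma z_0=3\ord_\Gamma y_0$, and
$\ord_\Gamma g=\ord_\Gamma y_0$ is even. Otherwise $y_0$ and $z_0$ are regular at a general point of the
curve $p(\Gamma)$, and we may assume that $g$ vanishes on $\Gamma$. We have
\begin{equation*}
z_0^2=F(\theta+g)=g\big(F_y(\theta)+\tfrac12F_{yy}(\theta)g+g^2\big),
\end{equation*}
where subscripts denote partial derivatives. So $\ord_\Gamma g=2\ord_\Gamma z_0$, unless $F_y(\theta)$ vanishes
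on $\Gamma$. To exclude this possibility, differentiate the identity $z_0^2=F(y_0)$:
\begin{equation*}
2z_0\frac{\partial z_0}{\partial u}=F_u(y_0)+F_y(y_0)\frac{\partial y_0}{\partial u}.
\end{equation*}
On $\Gamma$ we have $y_0=\theta$ and $z_0=0$. So if $F_y(\theta)$ vanishes on $\Gamma$, then so does
$F_u(\theta)$, and likewise $F_v(\theta)$. Then $R$ is singular along $\Gamma$, which is impossible.

By Step~2 the divisor of $g$ on $\tilde R$ has the form $C_W-2L$ for some $W\subset \Sing(R)$ and some divisor
$L$. If $L\sim0$, then $W=\varnothing$ and $g$ is a square, contrary to Step~1. So $L\not\sim0$, and
the even set $W$ is non-empty by Proposition~\ref{prop:even}.
\end{proof}

\section{The number of nodes and $\QQ$-factoriality}
\label{sec:main}

\begin{theorem}[{\cite[Theorem~5.3]{Pro26}}]
\label{thm:main}
For a nodal double Veronese cone $X$ with $N$ nodes the following assertions hold.
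\begin{enumerate}
\item\label{main:28}
$N\le 28$. If $N=28$, then $\rr(X)=8$ and $\hh(\tilde X)=0$.
\item\label{main:21}
$N\le 21$ when $X$ is $\QQ$-factorial, and this bound is attained.
\item\label{main:12}
$N\ge 12$ when $X$ is not $\QQ$-factorial, and this bound is attained.
\end{enumerate}
\end{theorem}

The upper bounds rest on a known formula (see \cite[\S10]{Pro13}), which is quickly read off from the
branch surface.

\begin{proposition}
\label{prop:euler}
We have $N=20+\rr(X)-\hh(\tilde X)$.
\end{proposition}

\begin{proof}
Noether's formula and \eqref{eq:inv} give $\chit(\tilde R)=45$, so $\chit(R)=45-N$. The double cover
$X\to Y$ is branched over $R$ and the vertex, and $\chit(Y)=4$. Hence
\begin{equation*}
\chit(X)=2\cdot4-(45-N)-1=N-38.
\end{equation*}
The blowup replaces each node with $\PP^1\times\PP^1$, so $\chit(\tilde X)=4N-38$. On the other hand,
the vanishing of $H^i(\tilde X,\OOO_{\tilde X})$ for $i>0$ shows that $\tilde X$ has Betti numbers
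$b_1=0$, $b_2=\rr(X)+N$ and $b_3=2\hh(\tilde X)$. Thus
$4N-38=2+2(\rr(X)+N)-2\hh(\tilde X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Assertion~\ref{main:28} follows from Proposition~\ref{prop:euler} and Corollary~\ref{cor:rank}.
The bound in~\ref{main:21} is Proposition~\ref{prop:euler} with $\rr(X)=1$. The bound in~\ref{main:12}
follows from Propositions~\ref{prop:descent} and~\ref{prop:even}. The values $12$ and $21$ are attained in
Examples~\ref{ex:12} and~\ref{ex:21} below.
\end{proof}

\begin{example}[{\cite[\S5]{Pro26}}]
\label{ex:12}
Take $f=y^3+\phi_4y+\phi_3^2$, where $\phi_3$ and $\phi_4$ are general forms of degrees $3$ and $4$.
By Bertini's theorem $R$ is smooth outside the curve $\{y=\phi_3=0\}$, and along this curve
$df=\phi_4\,dy$. So $\Sing(X)$ consists of the $12$ points $\{y=z=\phi_3=\phi_4=0\}$. At each of them the
four factors in the equation
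\begin{equation*}
(z-\phi_3)(z+\phi_3)=y(y^2+\phi_4)
\end{equation*}
are local coordinates on the ambient space. Hence these points are nodes, and the divisor
$\{y=z-\phi_3=0\}$ is not $\QQ$-Cartier at them.
\end{example}

In the second example we match the two critical values of a cubic in $y$ with two singular plane
curves, an idea borrowed from Chmutov's construction of nodal surfaces \cite{Chm92}.

\begin{example}
\label{ex:21}
Put $\gamma:=(1+\sqrt5)/2$. The cyclic permutations of $(\pm1,\pm\gamma,0)$ are the vertices of a regular
icosahedron. They define a set $\Sigma\subset\PP^2$ of six points, on which the rotation group
$G\simeq\mathfrak{A}_5$ acts doubly transitively. With indices taken modulo $3$, put
\begin{equation*}
q:=x_1^2+x_2^2+x_3^2,\qquad m_i:=x_i^2-\gamma^2x_{i+1}^2,\qquad \psi:=5\gamma^{-3}m_1m_2m_3.
\end{equation*}
The curve $\{\psi=0\}$ is the union of the six lines orthogonal to the points of $\Sigma$. No three of
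these lines are concurrent, so the curve has $15$ nodes. They are real and form one $G$-orbit.
Since $G$ has no non-trivial characters of degree $1$, the form $\psi$ is $G$-invariant. The constant is
chosen so that $\psi=q^3$ at $(1,\gamma,0)$, and hence on $\Sigma$. Define $X$ by $z^2=f$, where
\begin{equation}
\label{eq:21}
f:=y^2(y-3q)+4\psi=(y-2q)^2(y+q)+4(\psi-q^3).
\end{equation}
The group $G$ acts on $X$ and $R$, fixing the coordinates $y$ and $z$. We show in
Claim~\ref{claim:21} that $X$ is a $\QQ$-factorial double Veronese cone with $21$ nodes.
\end{example}

The following fact is due to Winger \cite{Win25} (see also \cite[\S2.1]{Zi19}). We include a direct check.

\begin{claim}
\label{claim:Winger}
The singular locus of the curve $\{\psi=q^3\}$ is $\Sigma$, and it consists of nodes.
\end{claim}

\begin{proof}
A singular point with $q=0$ would be singular on $\{\psi=0\}$, hence real, which is impossible. So we
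must find the critical points with value $1$ of the function
\begin{equation*}
h:=\psi/q^3=-5\,m_1m_2m_3/(m_1+m_2+m_3)^3.
\end{equation*}
Outside the coordinate lines the map $(m_1:m_2:m_3)$ is \'etale. There a critical point with $h\ne0$
satisfies $m_1=m_2=m_3$, and so $h=-5/27\neq 1$. On the line $x_3=0$ put $s:=x_2^2/q$. Then
\begin{equation*}
h=-5\gamma^{-1}s(1-s)\big(1-(1+\gamma^2)s\big),
\end{equation*}
and $s$ is a local coordinate on the line wherever $h\ne0$. This real cubic in $s$ has three distinct real
roots, so its two critical points are non-degenerate and their values have opposite signs. Thus the line
contains at most two of the points we seek, and the Hessian of $h$ is non-zero at them. By cyclic symmetry
there are at most six such points in all.

Each point of $\Sigma$ is fixed by an element of $G$ acting on the real tangent plane as a rotation of
order $5$. So $dh=0$ at this point, and the Hessian is a multiple of the Euclidean form. Being non-zero, it
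is non-degenerate.
\end{proof}

\begin{claim}
\label{claim:21}
The threefold of Example~\textup{\ref{ex:21}} is nodal, has $21$ nodes, and is $\QQ$-factorial.
\end{claim}

\begin{proof}
At a singular point of $R$ we have $f_y=3y(y-2q)=0$. By \eqref{eq:21}, the singular points with $y=0$
correspond to those of the curve $\{\psi=0\}$, and the singular points with $y=2q$ to those of
$\{\psi=q^3\}$. At all of them $q\ne0$. Hence, again by \eqref{eq:21}, the local equation of $R$ is the
square of a third coordinate plus the equation of a plane node. So $R$ and $X$ are nodal, and their nodes form
two $G$-orbits, of sizes $15$ and $6$.

Suppose that $X$ is not $\QQ$-factorial. By Proposition~\ref{prop:descent} the space of even sets has
dimension $k\ge1$. Each node belongs either to no even set or to exactly half of them. Summing the sizes of
all even sets (this is Plotkin's bound) and using Proposition~\ref{prop:even}, we get
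\begin{equation*}
12(2^k-1)\le 21\cdot2^{k-1},
\end{equation*}
that is, $k\le3$. Then the order of $\GL_k(\bF_2)$ is prime to $5$, so the simple group $G$ acts trivially
on the space of even sets. Therefore a non-empty even set is a union of orbits, and its size is $6$, $15$
or $21$. None of these numbers is divisible by $4$, contrary to Proposition~\ref{prop:even}.
\end{proof}

\end{document}
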